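\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Obstacles in symmetric and harmonic spaces]{The optimal position of an obstacle in rank one symmetric spaces and harmonic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Remove a geodesic ball from a larger one in a complex, quaternionic or octonionic projective or hyperbolic space. We show that the second Dirichlet eigenvalue of the remaining domain is largest exactly when the two centres coincide, and that the first eigenvalue is a strictly decreasing function of the distance between them. All radii below the injectivity radius are allowed. Together with the known results in constant curvature, this determines the maximizing position for the first two eigenvalues in every two-point homogeneous space.

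For the first eigenvalue, with Dirichlet or positive Robin conditions, we also show that the concentric position is the unique maximizer in every harmonic manifold, in particular in the non-symmetric Damek--Ricci spaces.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $M$ be a complete connected Riemannian manifold of dimension $N\ge2$. Write $r_a=d(a,\cdot)$ and $B(a,R)=\{r_a<R\}$. Fix radii $0<R_0<R_1<\operatorname{inj}(M)$. For points $p,q$ with $d(p,q)<R_1-R_0$, consider the domain
$$\Omega(p,q)=B(p,R_1)\setminus\overline B(q,R_0)$$
and the eigenvalues $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ of the problem
$$-\Delta u=\lambda u\ \text{ in }\Omega(p,q),\qquad u=0\ \text{ on }\partial\Omega(p,q).$$
The placement problem asks which position $q$ of the obstacle makes a given eigenvalue as large as possible.

In constant curvature the answer for $\lambda_1$ and $\lambda_2$ is $q=p$. For $\lambda_1$ this is due to Hersch \cite{H} in the plane, to Harrell, Kr\"oger and Kurata \cite{HKK} and Kesavan \cite{K} in $\R^N$, and to Anisa and Aithal \cite{AA} in spheres and real hyperbolic spaces. For $\lambda_2$ it is due to El Soufi and Kiwan \cite{EK}. Except for Hersch's, these proofs reflect the domain in totally geodesic hypersurfaces.

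The remaining two-point homogeneous spaces are
\begin{equation}\label{list}
\K P^n\ \text{ and }\ \K H^n,\qquad \K\in\{\mathbb C,\mathbb H,\mathbb O\},\quad n\ge2\quad(n=2\text{ if }\K=\mathbb O),
\end{equation}
and they contain no such hypersurfaces. Chorwadwala and Vemuri \cite{CV} proved that the concentric position maximizes $\lambda_1$ in the noncompact spaces $\K H^n$. To our knowledge, the problem has remained open for $\lambda_1$ in the projective spaces $\K P^n$, and for $\lambda_2$ in all the spaces \eqref{list}. We settle these cases.

\begin{theorem}\label{second}
Let $M$ be one of the spaces \eqref{list}. Then
$$\lambda_2(\Omega(p,q))\le\lambda_2(\Omega(p,p)),$$
with equality only for $q=p$.
\end{theorem}

\begin{theorem}\label{first}
Let $M$ be one of the spaces \eqref{list}. Then $\lambda_1(\Omega(p,q))$ is a strictly decreasing function of $d(p,q)\in[0,R_1-R_0)$.
\end{theorem}

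In view of \cite{CV}, we claim novelty for Theorem \ref{first} only in the compact case.

The two centres lie on a $\K$-line $L$, which has constant curvature. Its reflections act on the functions that depend only on the distance to $L$ and on the nearest point of $L$, and they preserve the Dirichlet integral of such functions. This makes polarization available. We refer to \cite{BS} for that rearrangement and to \cite{AK} for its use in Euclidean placement problems.

As in \cite{EK}, we bound $\lambda_2$ by trial functions that are odd under an isometry of the domain. There is a new difficulty in $\K P^n$: for large radii, the second eigenfunctions of the concentric shell are quadratic in the angular variable, and no longer linear. We treat both regimes by factoring a vector of second eigenfunctions into its length and its direction. The energy density of the direction is explicit and monotone (Lemma \ref{direction}), so that it suffices to polarize the length.

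The maximality of $\lambda_1$ needs no isometries at all. Recall that $M$ is \emph{harmonic} if its volume density in geodesic polar coordinates is a function $\omega(r)$ independent of the centre and of the direction. Besides the two-point homogeneous spaces, the examples include the non-symmetric spaces of Damek and Ricci \cite{DR}. For $\beta=(\beta_0,\beta_1)\in(0,\infty]^2$, let $\lambda_1^\beta$ be the first eigenvalue for the condition $\partial_\nu u+\beta_iu=0$ on the boundary sphere of radius $R_i$. Here $\nu$ is the outward normal of the domain, and $\beta_i=\infty$ means $u=0$.

\begin{theorem}\label{harmonic}
Let $M$ be harmonic and $\beta\in(0,\infty]^2$. Then
$$\lambda_1^\beta(\Omega(p,q))\le\lambda_1^\beta(\Omega(p,p)),$$
with equality only for $q=p$.
\end{theorem}

We do not prove analogues of Theorems \ref{second} and \ref{first} for non-symmetric harmonic manifolds.

Among related results, the Euclidean case of Theorem \ref{harmonic} is contained in the work of Amato, Gavitone and de Giovanni \cite{AGG}; see also \cite{ABG,ABGP}. Seo \cite{S} solved the placement problem for the first Steklov--Dirichlet eigenvalue in two-point homogeneous spaces, under the restriction $R_1<\operatorname{inj}(M)/2$.

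\section{Monotonicity of the first eigenvalue and proof of Theorem \ref{first}}\label{sec2}

In this section and the next, $M$ is one of the spaces \eqref{list}. Put $k=\dim_\R\K$, $N=kn$ and $m=N-k\ge2$. We normalize the metric so that the absolute value of the sectional curvature ranges over $[1,4]$, and we set
$$(\eps,s,c,\ell)=\begin{cases}(1,\ \sin,\ \cos,\ \pi/2)&\text{for }\K P^n,\\ (-1,\ \sinh,\ \cosh,\ \infty)&\text{for }\K H^n.\end{cases}$$
Thus $\ell=\operatorname{inj}(M)$, $s'=c$, $c'=-\eps s$ and $c^2+\eps s^2=1$.

Fix a unit speed geodesic $\gamma$ with $\gamma(0)=p$. By two-point homogeneity it is enough to study
$$\Omega(t)=\Omega(p,\gamma(t)),\qquad\lambda_j(t)=\lambda_j(\Omega(t)),\qquad0\le t<R_1-R_0.$$
We use the following classical facts; see \cite[Chapter 3]{B} and \cite[\S19]{Mo} for the geometry of these spaces.

\smallskip
(a) The geodesic $\gamma$ lies in a unique $\K$-line $L$. This is a totally geodesic $k$-dimensional sphere or real hyperbolic space of curvature $4\eps$. The map $(\rho,\xi,v)\mapsto\exp_\xi(\rho v)$, where $0<\rho<\ell$, $\xi\in L$ and $v$ is a unit normal to $L$ at $\xi$, is a diffeomorphism onto an open set $M_0$. The complement of $M_0$ consists of $L$ and, in the compact case, a subspace $\K P^{n-2}$. We regard $\rho$ and $\xi$ as functions on $M_0$.

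(b) For a unit vector $v$, the Jacobi operator $R(\cdot,v)v$ equals $4\eps$ on $\K v\cap v^\perp$ and $\eps$ on $(\K v)^\perp$. A nonzero tangent vector and a nonzero normal vector to $L$ at the same point span the tangent plane of a totally geodesic $\R P^2$ or $\R H^2$ of curvature $\eps$.

(c) There is an isometry $\iota$ that fixes $L$ pointwise and acts as $-\mathrm{Id}$ on its normal bundle. For each $\xi\in L$, the isometries fixing $\xi$ and all points of $\gamma$ act transitively on the unit normals to $L$ at $\xi$. (They contain $U(n-1)$, $Sp(n-1)$ or $Spin(6)\cong SU(4)$, according to $\K$.)
\smallskip

For $a\in L$ and $0<r_a(x)<\ell$, let $\theta_a(x)\in T_aM$ be the unit vector pointing to $x$. Let $\theta_a^\perp(x)$ be its component in $(T_aL)^\perp\cong\R^m$. By (b), the points $a$, $\xi(x)$, $x$ form a right triangle in a surface of curvature $\eps$. Hence
\begin{equation}\label{trig}
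c(r_a)=c(\rho)\,c(d(\xi,a)),\qquad s(r_a)\,|\theta_a^\perp|=s(\rho).
\end{equation}
The first identity holds on all of $M_0$. It shows that, for fixed $\rho$, the distance $r_a$ increases strictly with $d(\xi,a)$.

Call a function \emph{$L$-radial} if on $M_0$ it depends only on $(\rho,\xi)$. By (b), the Jacobi fields along a geodesic normal to $L$ stretch the $k$ directions tangent to $L$ by $c(\rho)$. They stretch $k-1$ directions of the normal sphere by $s(\rho)c(\rho)$, and the other $m-k$ by $s(\rho)$. With $w=s^{m-1}c^{2k-1}$, an $L$-radial function therefore satisfies
\begin{gather}
\int_MF=|\mathbb S^{m-1}|\int_0^\ell\!\!\int_LF\,w(\rho)\,d\xi\,d\rho,\qquad
|\nabla F|^2=F_\rho^2+\frac{|\nabla_LF|^2}{c^2(\rho)},\label{energy}\\
\Delta F=F_{\rho\rho}+\frac{w'}{w}F_\rho+\frac{\Delta_LF}{c^2(\rho)}.\label{lap}
\end{gather}

Let $0\le t<t'<R_1-R_0$. Let $\sigma$ be the reflection of $L$ that exchanges $\gamma(t)$ and $\gamma(t')$, and put
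$$H=\{\xi\in L:\ d(\xi,\gamma(t))<d(\xi,\gamma(t'))\}.$$
This open hemisphere or half-space contains $p$, and
\begin{equation}\label{closer}
d(\xi,a)<d(\sigma\xi,a)\qquad\text{for all }\xi,a\in H.
\end{equation}
For $L$-radial $F$, write $(F\circ\sigma)(\rho,\xi)=F(\rho,\sigma\xi)$ and define
$$F^\sigma=\begin{cases}\max(F,F\circ\sigma)&\text{where }\xi\in H,\\ \min(F,F\circ\sigma)&\text{where }\xi\notin H.\end{cases}$$

Closed submanifolds of codimension at least two have zero capacity. This gives the following criterion, which we use twice.

\smallskip
(d) Suppose that a bounded function is locally Lipschitz off finitely many closed submanifolds of codimension at least two, has finite Dirichlet integral, and vanishes almost everywhere outside the smooth domain $\Omega(t)$. Then it belongs to $H^1_0(\Omega(t))$.

\begin{proposition}\label{polar}
Let $F\ge0$ be an $L$-radial Lipschitz function on $M$ that vanishes outside $\Omega(t)$. Then $F^\sigma\in H^1_0(\Omega(t'))$, and
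$$\int_M(F^\sigma)^2=\int_MF^2,\qquad\int_M|\nabla F^\sigma|^2=\int_M|\nabla F|^2.$$
\end{proposition}

\begin{proof}
Consider a pair $z=(\rho,\xi)$, $z^*=(\rho,\sigma\xi)$ with $\xi\in\overline H$. Passing from $F$ to $F^\sigma$ either keeps or exchanges the values at $z$ and $z^*$. For almost every pair the same is true of the lengths of the gradients, since both expressions in \eqref{energy} are invariant under $\sigma$. The two identities follow.

By (d), it remains to check that $F^\sigma$ vanishes outside $\Omega(t')$. Put $q=\gamma(t)$ and $q'=\gamma(t')$. By \eqref{trig} and \eqref{closer},
$$r_p(z)\le r_p(z^*),\qquad r_{q'}(z^*)=r_q(z)\le r_q(z^*)=r_{q'}(z).$$
If $r_p(z)\ge R_1$ or $r_{q'}(z)\le R_0$, then $F(z)=F(z^*)=0$, so $F^\sigma(z)=0$. If $r_p(z^*)\ge R_1$ then $F(z^*)=0$, and if $r_{q'}(z^*)\le R_0$ then $F(z)=0$. In either of these two cases $F^\sigma(z^*)=0$.
\end{proof}

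\begin{proof}[Proof of Theorem \ref{first}]
Let $u$ be a positive first eigenfunction of $\Omega(t)$, extended by zero. It is invariant under the isometries preserving $\Omega(t)$, so it is $L$-radial by (c). Proposition \ref{polar} gives $\lambda_1(t')\le\lambda_1(t)$.

Suppose that equality holds. Then $u^\sigma$ is a first eigenfunction of $\Omega(t')$, and hence is positive and real analytic there. The segment $I=\gamma\big((-R_1,t-R_0)\big)$ lies in $\Omega(t)\cap\Omega(t')$. (In the compact case $\gamma$ has period $\pi$, and one uses $t'+R_1<\pi-R_0$.)

Take $r$ slightly smaller than $t+t'-R_1$. Then $\gamma(r)\in I$, whereas $\sigma\gamma(r)=\gamma(t+t'-r)$ lies outside $\overline B(p,R_1)$. By \eqref{closer}, $\gamma(r)\in H$. Near this point $u\circ\sigma=0$, and so $u^\sigma=u$. By analyticity, $u^\sigma=u$ along $I$.

The endpoint $\gamma(t-R_0)$ of $I$ lies on $\partial\Omega(t)$, where $u=0$. It also lies inside $\Omega(t')$, where $u^\sigma>0$. This is a contradiction.
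\end{proof}

\section{Odd trial functions and proof of Theorem \ref{second}}

In polar coordinates about any point, the volume density is $\omega=s^{N-1}c^{k-1}$, and
$$\Delta=\partial_r^2+h\,\partial_r+\Delta_{S(r)},\qquad h=\frac{\omega'}{\omega}=(N-1)\frac cs-\eps(k-1)\frac sc,$$
where $S(r)$ is the geodesic sphere. The operators $-\Delta_{S(r)}$, viewed on the unit tangent sphere, have an orthonormal basis of eigenfunctions independent of $r$ \cite{BB}. By Bettiol, Lauret and Piccione \cite[Theorem A]{BLP}, the corresponding eigenvalues are
\begin{equation}\label{spheres}
V_{ij}(r)=\frac1{s^2(r)}\left(4i(i+j-1)+2Ni+mj+\frac{j(j+k-2)}{c^2(r)}\right),
\end{equation}
where $i,j\ge0$ are integers. In particular,
$$V_{01}=\frac{N-1}{s^2}+\frac{\eps(k-1)}{c^2}=-h',\qquad V_{10}=\frac{2N}{s^2}.$$
The linear functions on the unit tangent sphere are eigenfunctions for $V_{01}$; see \cite{AS}.

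For $a\in L$, define $\R^m$-valued maps on $M_a=B(a,\ell)\setminus L$ by
$$\Phi_a=s(r_a)c(r_a)\,\theta_a^\perp,\qquad\Theta_a=\Phi_a/|\Phi_a|.$$
The complement of $M_a$ consists of $L$ and the cut locus of $a$, which have codimension at least two. Note that $\Theta_a\circ\iota=-\Theta_a$.

\begin{lemma}\label{direction}
On $M_a$ we have
$$W_a:=|\nabla\Theta_a|^2=\frac{m-1}{s^2(\rho)}+\frac{\eps(k-1)}{c^2(\rho)\,c^2(d(\xi,a))}.$$
In particular, $W_a$ is $L$-radial and, for fixed $\rho$, strictly increasing in $d(\xi,a)$.
\end{lemma}

\begin{proof}
Put $g=sc$ and $\kappa=2(N+k)$. From $g'=1-2\eps s^2=2c^2-1$ and $g''=-4\eps g$ we get, for any constants $A$ and $B$,
\begin{equation}\label{ode}
g''+\Big(A\frac cs-\eps B\frac sc\Big)g'=\Big(\frac A{s^2}+\frac{\eps B}{c^2}-2\eps(A+B+2)\Big)g.
\end{equation}
The components of $\theta_a^\perp$ are linear in $\theta_a$. So the choice $(A,B)=(N-1,k-1)$ gives
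\begin{equation}\label{eigen}
\Delta\Phi_a=-\eps\kappa\,\Phi_a.
\end{equation}
Write $\Phi_a=P\Theta_a$ with $P=|\Phi_a|$. Taking the scalar product of \eqref{eigen} with the unit vector $\Theta_a$ yields
$$W_a=\frac{\Delta P}P+\eps\kappa.$$
By \eqref{trig}, $P=g(\rho)c(\delta)$ with $\delta=d(\xi,a)$. Since $L$ has polar density $g^{k-1}$,
$$\frac{\Delta_Lc(\delta)}{c(\delta)}=-\eps(2k-1)+\frac{\eps(k-1)}{c^2(\delta)}.$$
The choice $(A,B)=(m-1,2k-1)$ in \eqref{ode} gives
$$\frac1g\Big(g''+\frac{w'}wg'\Big)=\frac{m-1}{s^2}+\frac{\eps(2k-1)}{c^2}-\eps\kappa.$$
Substituting these two identities in \eqref{lap} proves the formula. Finally, $\eps/c^2$ is strictly increasing on $[0,\ell)$ for both signs of $\eps$.
\end{proof}

In the compact case, let $p^*=\gamma(\pi/2)$ be the antipode of $p$ in the sphere $L$. The next lemma shows that the map $\Phi_{p^*}$, seen from $p$, belongs to the eigenvalue $V_{10}$.

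\begin{lemma}\label{antipode}
In $\K P^n$ we have $\Phi_{p^*}=\sin^2(r_p)\,Y(\theta_p)$, where $Y$ is a smooth $\R^m$-valued map on the unit sphere of $T_pM$ satisfying $-\Delta_{S(r)}Y=V_{10}(r)Y$.
\end{lemma}

\begin{proof}
The function $Q(b,x)=\cos^2d(b,x)$ is smooth on $M\times M$: it is the trace form in the model of $\K P^n$ by Hermitian projections. For fixed $b$, its restriction to a geodesic with arc length $r$ lies in the span of $1,\cos2r,\sin2r$. To see this, apply the first identity in \eqref{trig} to the $\K$-line containing that geodesic, and note that the cosine of twice the distance to a point is a linear function on a round sphere of radius $1/2$.

For $e\perp T_aL$, the function $\langle\Phi_a,e\rangle$ is the derivative of $\frac12Q(b,\cdot)$ at $b=a$ in the direction $e$. Thus $\Phi_a$ extends smoothly to $M$, and along geodesics its components lie in the same span.

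By \eqref{trig},
$$|\Phi_{p^*}|=\sin\rho\,\cos\rho\,\sin d(\xi,p)\le\sin^2r_p.$$
Along each geodesic from $p$, the map $\Phi_{p^*}$ therefore vanishes to second order at $r=0$, and must be a constant vector times $\sin^2r$. This defines $Y$. Since $\Delta\sin^2r_p=2N-\kappa\sin^2r_p$, equation \eqref{eigen} becomes $-\sin^2(r)\,\Delta_{S(r)}Y=2NY$.
\end{proof}

\begin{lemma}\label{shell}
There are a point $a$, equal to $p$ or (in the compact case only) to $p^*$, and an $L$-radial Lipschitz function $F\ge0$ such that $F=0$ outside $\Omega(0)$, $F>0$ almost everywhere in $\Omega(0)$, and
\begin{equation}\label{equality}
\int_M\big(|\nabla F|^2+W_aF^2\big)=\lambda_2(0)\int_MF^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_1(V)<\mu_2(V)<\cdots$ be the eigenvalues of
\begin{equation}\label{SL}
-f''-hf'+Vf=\mu f,\qquad f(R_0)=f(R_1)=0.
\end{equation}
By separation of variables, the spectrum of $\Omega(0)$ consists of the numbers $\mu_l(V_{ij})$, and $\lambda_1(0)=\mu_1(0)$. The expression \eqref{spheres} increases with $i$ and with $j$. Hence
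$$\lambda_2(0)=\min\{\mu_2(0),\ \mu_1(V_{01}),\ \mu_1(V_{10})\}.$$

We discard the first candidate by the argument of \cite[Lemma 2.1]{EK}. An eigenfunction $f$ for $\mu_2(0)$ has three zeros in $[R_0,R_1]$, so $f'$ has two zeros in $(R_0,R_1)$. Since $V_{01}=-h'$, the function $f'$ solves the differential equation in \eqref{SL} with $V=V_{01}$ and $\mu=\mu_2(0)$. Domain monotonicity gives $\mu_1(V_{01})<\mu_2(0)$.

If $\lambda_2(0)=\mu_1(V_{01})$, let $f$ be the corresponding positive solution of \eqref{SL}, and set
$$a=p,\qquad U=f(r_p)\,\theta_p^\perp.$$
This is always the case in $\K H^n$, where $V_{01}<V_{10}$. Otherwise $M$ is compact and $\lambda_2(0)=\mu_1(V_{10})$. We then let $f$ be the positive solution for $V_{10}$, and set
$$a=p^*,\qquad U=f(r_p)\,Y(\theta_p),$$
with $Y$ as in Lemma \ref{antipode}.

In both cases the components of $U$ are Dirichlet eigenfunctions of $\Omega(0)$ for $\lambda_2(0)$, and $U$ is the product of $\Phi_a$ and a positive function of $r_p$. Put $F=|U|$, extended by zero. Then $F$ is $L$-radial, and $U=F\Theta_a$ almost everywhere in $\Omega(0)$. Hence $|\nabla U|^2=|\nabla F|^2+W_aF^2$, which gives \eqref{equality}.
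\end{proof}

\begin{remark}
Both cases occur in $\K P^n$. Indeed, $V_{10}(r)<V_{01}(r)$ exactly when $\tan^2r>(N+1)/(k-1)$. The first case holds for shells inside this radius, and the second for shells outside it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{second}]
Let $0<t<R_1-R_0$ and $q=\gamma(t)$. Let $\sigma$ be the reflection of $L$ exchanging $p$ and $q$, and let $H$ be the side containing $p$. With $a$ and $F$ as in Lemma \ref{shell}, set
$$(b,G)=\begin{cases}(p,\ F)&\text{if }a=p,\\ (\sigma p^*,\ F\circ\sigma)&\text{if }a=p^*.\end{cases}$$
In both cases $b\in H$; in the second, $d(b,p)=\pi/2-t$ and $d(b,q)=\pi/2$. Moreover $G^\sigma=F^\sigma$, and Lemma \ref{direction} and \eqref{energy} give
$$\int_MW_bG^2=\int_MW_aF^2<\infty.$$

Take a pair $z=(\rho,\xi)$, $z^*=(\rho,\sigma\xi)$ with $\xi\in H$. By Lemma \ref{direction} and \eqref{closer}, $W_b(z)<W_b(z^*)$. Polarization puts the larger of the two values of $G$ at $z$. Therefore
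$$W_b(z)G^\sigma(z)^2+W_b(z^*)G^\sigma(z^*)^2\le W_b(z)G(z)^2+W_b(z^*)G(z^*)^2$$
for almost every pair, with strict inequality whenever $G^\sigma(z)\ne G(z)$.

The functions $G$ and $G^\sigma$ differ on a set of positive measure. Indeed, $G^\sigma=F^\sigma$ vanishes outside $\Omega(t)$ by Proposition \ref{polar}. On the other hand, $G$ is positive almost everywhere on $B(q,R_0)\setminus\overline B(p,R_0)$ if $a=p$, and on $B(q,R_1)\setminus\overline B(p,R_1)$ if $a=p^*$. Both sets are open, nonempty and disjoint from $\Omega(t)$. Consequently,
\begin{equation}\label{strict}
\int_MW_b(F^\sigma)^2<\int_MW_aF^2.
\end{equation}

Now set $\Psi=F^\sigma\Theta_b$. Proposition \ref{polar}, \eqref{strict} and \eqref{equality} give
$$\int_M|\nabla\Psi|^2=\int_M\big(|\nabla F^\sigma|^2+W_b(F^\sigma)^2\big)<\lambda_2(0)\int_M|\Psi|^2.$$
By (d), the components of $\Psi$ belong to $H^1_0(\Omega(t))$. The isometry $\iota$ preserves $\Omega(t)$ and its first eigenfunction, while $\Psi\circ\iota=-\Psi$. Each component of $\Psi$ is thus orthogonal to the first eigenfunction. Summing the Rayleigh inequalities for the components, we obtain
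$$\lambda_2(t)\int_M|\Psi|^2\le\int_M|\nabla\Psi|^2.$$
Hence $\lambda_2(t)<\lambda_2(0)$.
\end{proof}

\section{Domains in harmonic manifolds}

Hersch \cite{H} cuts the eccentric domain along a curve on which the first eigenfunction has zero normal derivative, and then uses functions of the distance to each boundary component. Such functions also appear in \cite{GP}. Here we cut only the concentric shell, where the cut is a geodesic sphere. We transplant the two pieces of its eigenfunction separately and take their minimum.

\begin{proof}[Proof of Theorem \ref{harmonic}]
Put $\lambda=\lambda_1^\beta(\Omega(p,p))>0$. Let $A(r)=|\mathbb S^{N-1}|\,\omega(r)$ be the area of a geodesic sphere of radius $r\le R_1$. Since $M$ is harmonic, the Laplacian of a radial function $f(r_p)$ is $(Af')'/A$. The positive eigenfunction of the radial problem is therefore the first eigenfunction of $\Omega(p,p)$. It satisfies
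$$(Af')'=-\lambda Af<0\ \text{ in }(R_0,R_1),\qquad f'(R_0)>0>f'(R_1).$$
So $f$ increases strictly up to some $R_*\in(R_0,R_1)$, and then decreases strictly. Normalize it by $f(R_*)=1$.

Let $t=d(p,q)>0$ and $\Omega=\Omega(p,q)$. The volume $|\Omega|=\int_{R_0}^{R_1}A\,dr$ does not depend on $q$. The energy identity for $f$ can thus be written as
\begin{equation}\label{radial}
\int_{R_0}^{R_1}\big(f'^2+\lambda(1-f^2)\big)A\,dr+E=\lambda|\Omega|,
\qquad E=\sum_{\beta_i<\infty}\beta_if(R_i)^2A(R_i).
\end{equation}

On $\overline\Omega$, define the Lipschitz functions
$$u_0=f\big(\min(r_q,R_*)\big),\qquad u_1=f\big(\max(r_p,R_*)\big),\qquad u=\min(u_0,u_1).$$
Then $u>0$ in $\Omega$, and $0\le u\le f(R_i)$ on the boundary sphere of radius $R_i$. Hence $u$ satisfies any Dirichlet condition that is imposed, and its Robin boundary energy is at most $E$.

For a function $v$ with values in $[0,1]$, put
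$$e(v)=|\nabla v|^2+\lambda(1-v^2)\ge0.$$
The density $e(u_0)$ vanishes where $r_q>R_*$, and $e(u_1)$ vanishes where $r_p<R_*$. Integrate the first in polar coordinates about $q$, and the second in polar coordinates about $p$. Since the integrands are nonnegative, \eqref{radial} gives
\begin{equation}\label{sum}
\int_\Omega e(u_0)+\int_\Omega e(u_1)\le\lambda|\Omega|-E.
\end{equation}

At almost every point, $e(u)$ equals $e(u_0)$ or $e(u_1)$. Thus $e(u)\le e(u_0)+e(u_1)$, and the inequality is strict almost everywhere on the open set
$$\{R_0<r_q<R_*\}\cap\{R_*<r_p<R_1\}\subset\Omega,$$
where both terms are positive. This set is not empty. It contains the point at distance $r$ from $p$ on the geodesic from $p$ through $q$ whenever
$$\max(R_*,\,R_0+t)<r<\min(R_1,\,R_*+t),$$
and such $r$ exist because $R_0<R_*<R_1$ and $0<t<R_1-R_0$.

It now follows from \eqref{sum} that $\int_\Omega e(u)<\lambda|\Omega|-E$, that is,
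$$\int_\Omega|\nabla u|^2+E<\lambda\int_\Omega u^2.$$
The Rayleigh principle gives $\lambda_1^\beta(\Omega)<\lambda$.
\end{proof}

\end{document}
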